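\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{propintro}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Toep}{\mathcal{T}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oinf}{O(\hbar^{\infty})}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Bohr-Sommerfeld conditions at a minimum for 1D Toeplitz operators:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
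\maketitle

\begin{abstract}
We give a short proof of a theorem of Le Floch, which describes to all orders
the eigenvalues of a self-adjoint Toeplitz operator on a compact Riemann
surface, in a window of fixed size above a non-degenerate global minimum of its
principal symbol. The proof uses only the calculus of principal symbols and
linear algebra; it needs no Fourier integral operator and no model Hilbert
space. We factor a function of the operator as $B^*B$ at low energy, and obtain
the spectrum from the singular values of a rectangular block of $B$.
\end{abstract}

\section{Introduction}

Consider a compact connected Riemann surface $M$ with a K\"ahler form $\omega$,
a prequantum line bundle $L$ and an auxiliary Hermitian holomorphic line bundle
$K$. Berezin-Toeplitz operators act on the finite dimensional spaces
$\Hil_k = H^0(M,L^k\otimes K)$, and we are interested in their eigenvalues as
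$\hbar = 1/k$ tends to zero.

Near regular values of the principal symbol, these eigenvalues obey the
Bohr-Sommerfeld conditions proved by Charles \cite{ChaBS,ChaHalf}; see
\cite{CdV80,HR} for pseudodifferential operators, and \cite{VN} for a recent
treatment of both settings. Le Floch \cite{LF} showed that the conditions hold
uniformly down to a non-degenerate minimum. His proof develops a Toeplitz
calculus on the Bargmann space, constructs microlocally unitary Fourier integral
operators from that space to $\Hil_k$, conjugates a function of the operator to
the harmonic oscillator, and compares the two spectra. The recent work of Reguer
\cite{Reg}, on non self-adjoint operators with analytic symbols, also proceeds
by conjugation with Fourier integral operators.

Another natural approach is Dirac's method of creation and annihilation
operators \cite{Dir}. Cargo \cite{Car} constructed such operators for integrable
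systems, as formal series for a star product; having no Hilbert space, he
postulated the spectrum of the resulting number operators. Garay's quantum Morse
lemma \cite{Gar} is a related algebraic statement. The purpose of this article
is to turn this approach into a complete proof of Le Floch's theorem, carried
out entirely within $\Hil_k$.

\subsection{Main theorem}\label{sect:main}

Throughout, $A=(A_k)$ is a self-adjoint Toeplitz operator satisfying the
hypotheses of \cite[sections 5.3 and 6]{LF}: its principal symbol $a_0$ is
non-negative and vanishes at a single point $m_0$, where its Hessian is
non-degenerate. We list the eigenvalues of $A_k$ with multiplicity, starting
from the index zero, as $\lambda_k^{(0)}\le\lambda_k^{(1)}\le\ldots$, and set
$\lambda_k^{(j)}=+\infty$ for $j\ge\dim\Hil_k$.

\begin{thmintro}[Theorem \ref{thm:BS}; {\cite[Theorem 6.2]{LF}}]
There are $E^0>0$ and a real function $g(t,\hbar)$, smooth for $t\in\R$ and
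$\hbar$ near $0$, such that
\[
\lambda_k^{(j)} = g\left(\hbar\left(j+\tfrac12\right),\hbar\right)+\Oinf,
\]
uniformly over the $j\in\N$ for which $\lambda_k^{(j)}$ or
$g(\hbar(j+\frac12),\hbar)$ is at most $E^0$. For large $k$, the eigenvalues of
$A_k$ in $]-\infty,E^0]$ are simple.
\end{thmintro}

The proof has two parts. First, an induction on principal symbols yields a
Toeplitz operator $B$ and a function $f$ such that, with
$\Num=f(A,\hbar)-\hbar/2$,
\[
B^*B=\Num+\Oinf,\qquad BB^*=\Num+\hbar+\Oinf
\]
on the low-lying eigenvectors of $A$. The algebra in this step is essentially
the case of one degree of freedom in \cite{Car}; lemma \ref{lm:loc} is what
allows us to perform it on operators, without full symbols or microsupports.

Second, we cut out of $B$ a rectangular matrix $C$ satisfying the same
relations. The matrices $C^*C$ and $CC^*$ have the same eigenvalues, except for
$d$ additional zeros. Hence the spectrum of $\Num$ begins with
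$0,\hbar,2\hbar,\ldots$ up to $\Oinf$, each value being repeated $d$ times, and
the leading term of the Weyl law forces $d=1$. Comparing $C^*C$ with $CC^*$ is
the classical commutation method \cite{Dei}. For another use of approximate
commutation relations between matrices in quantization, see \cite{IKP}.

All we need about Toeplitz operators is the list of four standard properties in
theorem \ref{thm:calculus}. The first three are also the starting point of
\cite{LF}, and the fourth is the leading term of the trace.

\subsection{Link with the actions}\label{sect:actions}

Write $K=L_1\otimes\delta$ with $\delta$ a half-form bundle, let
$\frac1i\omega_1$ be the curvature of $L_1$, and let $a_1$ be the subprincipal
symbol of $A$. For $0<E<E^0$, the set $D_E=\{a_0\le E\}$ is a disc, bounded by a
periodic orbit $\Gamma_E$ of the Hamiltonian flow of $a_0$. With $t$ the time
along this orbit, set
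\begin{equation}\label{eq:actions}
c_0(E)=\int_{D_E}\omega,\qquad
c_1(E)=\int_{D_E}\omega_1-\int_{\Gamma_E}a_1\,dt .
\end{equation}
By Stokes' formula, these are determinations of the principal and subprincipal
actions, which are defined in \cite{LF} as holonomies. The inverse of
$g(\cdot,\hbar)$ is $f(\cdot,\hbar)=f_0+\hbar f_1+\ldots$, and as a complement
to the theorem we recover its first two terms.

\begin{propintro}[Proposition \ref{prop:f0f1}; {\cite[Proposition 6.4]{LF}}]
On $]0,E^0[$, one has $2\pi f_0=c_0$ and $2\pi f_1=c_1$.
\end{propintro}

\subsection{Structure of the article}

Section 2 states the facts that we take for granted. The operator $B$ is
constructed in section 3. Section 4 contains the proof of the theorem, followed
by the computation of $f_0$ and $f_1$. Section 5 checks the formulas on the
sphere.

\section{Preliminaries and notations}

\subsection{Conventions}

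We usually omit the index $k$. Estimates on operators refer to the operator
norm, and $\Oinf$ means $O(\hbar^N)$ for every $N$. Estimates involving indices
of eigenvalues are uniform in these indices, unless the index is said to be
fixed. The surface $M$ is oriented by $\omega$. In coordinates where
$\omega=d\xi\wedge dx$, the Poisson bracket is
$\{u,v\}=\partial_\xi u\,\partial_x v-\partial_x u\,\partial_\xi v$.

\subsection{Toeplitz operators}

For $u\in\Cinf(M,\C)$, let $\Op(u):\Hil_k\to\Hil_k$ be multiplication by $u$
followed by the $L^2$-orthogonal projection onto $\Hil_k$. Clearly
$\|\Op(u)\|\le\sup|u|$ and $\Op(u)^*=\Op(\bar u)$. We denote by $\Toep$ the set
of \emph{Toeplitz operators}, that is, of sequences
\[
T=\Op(u(\cdot,k))+\Oinf,\qquad
u(\cdot,k)\sim u_0+\hbar u_1+\ldots\quad\text{in the $\Cinf$ topology}.
\]
They are bounded uniformly in $k$. The \emph{principal symbol} of $T$ is
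$\sigma(T)=u_0$. Its \emph{subprincipal symbol}, which plays no role in the
proof of the main theorem, is $u_1+\frac12\Delta u_0$, with $\Delta$ the
holomorphic Laplacian.

The following properties go back to \cite{BG,BMS,ChaBT}. In the present setting,
they are stated in \cite[sections 1.3, 2.2 and 2.3]{ChaHalf}.

\begin{thm}\label{thm:calculus}
Let $S,T\in\Toep$.
\begin{itemize}
\item[\textup{(T1)}] $\Toep$ is a unital $*$-algebra, and
$\sigma:\Toep\to\Cinf(M,\C)$ is a well-defined morphism of $*$-algebras with
kernel $\hbar\Toep$.
\item[\textup{(T2)}] $\frac{i}{\hbar}[S,T]$ belongs to $\Toep$ and has principal
symbol $\{\sigma(S),\sigma(T)\}$.
\item[\textup{(T3)}] If $T=T^*$ and $\chi\in\Cinf(\R)$, then $\chi(T)$ belongs
to $\Toep$ and has principal symbol $\chi\circ\sigma(T)$.
\item[\textup{(T4)}] $\hbar\Tr T\to\frac1{2\pi}\int_M\sigma(T)\,\omega$. In
particular, $\dim\Hil_k=O(\hbar^{-1})$.
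\end{itemize}
\end{thm}

\section{Factorization near the minimum}

All functions in this section are real-valued.

\subsection{Averaging}

On $\R^2$, set $q=\frac12(x^2+\xi^2)$ and $x+i\xi=\sqrt{2q}\,e^{i\theta}$. Then
$d\xi\wedge dx=d\theta\wedge dq$ and
$\partial_\theta=x\partial_\xi-\xi\partial_x$. We use the usual averaging
formula, as in \cite{Eli,LF}.

\begin{lm}\label{lm:average}
Any smooth function $h$ on a disc $\{q<\rho\}$ can be written
$h=\phi(q)+\partial_\theta w$ with $\phi$ and $w$ smooth, $\phi(q)$ being the
mean of $h$ over the circles centred at the origin.
\end{lm}

\begin{proof}
Let $h_t$ be $h$ composed with the rotation of angle $t$, and set
\[
\bar h=\frac1{2\pi}\int_0^{2\pi}h_t\,dt,\qquad
w=\frac1{2\pi}\int_0^{2\pi}t\,h_t\,dt .
\]
Since $\partial_\theta h_t=\partial_t h_t$, an integration by parts gives
$\partial_\theta w=h-\bar h$. The function $\bar h$ is radial, and
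$x\mapsto\bar h(x,0)$ is smooth and even, hence a smooth function of $x^2$
\cite{Whi}. So $\bar h=\phi(q)$ with $\phi$ smooth.
\end{proof}

\subsection{A symplectic Morse lemma}

Since $M$ is compact and $a_0$ vanishes only at $m_0$, the ordinary Morse lemma
gives $\varepsilon>0$ and a diffeomorphism from $\{a_0<\varepsilon\}$ onto
$\{q<\varepsilon\}$ which carries $a_0$ to $q$. The next lemma is classical
\cite{CV}; we include a proof.

\begin{lm}\label{lm:morse}
There are coordinates $(x,\xi)$ mapping $\{a_0<\varepsilon\}$ onto a disc
centred at the origin, and a smooth function $f_0$ on $[0,\varepsilon[$ with
$f_0(0)=0$ and $f_0'>0$, such that $\omega=d\xi\wedge dx$ and $f_0(a_0)=q$.
\end{lm}

\begin{proof}
In Morse coordinates, exchanged if necessary, $a_0=q$ and
$\omega=h\,d\theta\wedge dq$ with $h$ smooth and positive. Write
$h=\phi(q)+\partial_\theta w$; then $\phi>0$ on $[0,\varepsilon[$. Set
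\[
f_0(E)=\int_0^E\phi,\qquad \tilde q=f_0(q),\qquad
\tilde\theta=\theta+\frac{w}{\phi(q)} .
\]
Then $\partial_\theta\tilde\theta=h/\phi(q)>0$, so
$d\tilde\theta\wedge d\tilde q=\omega$, and the map
\[
\tilde x+i\tilde\xi=\sqrt{2\tilde q}\,e^{i\tilde\theta}
=(x+i\xi)\sqrt{f_0(q)/q}\;e^{iw/\phi(q)}
\]
is a bijection onto a disc. It is smooth at the origin, because
$f_0(E)/E=\int_0^1\phi(sE)\,ds$ is smooth and positive. By continuity,
$d\tilde\xi\wedge d\tilde x=\omega$ holds at the origin too, so this map is a
diffeomorphism.
\end{proof}

We now work in these coordinates. Fix $0<E^0<E^1<E^2<\varepsilon$ and set
\[
\Omega=\{a_0\le E^2\},\qquad P=\mathbf 1_{]-\infty,E^1]}(A).
\]
Smooth functions on $\{a_0<\varepsilon\}$ will be regarded as functions on $M$,
after multiplication by a cutoff equal to $1$ near $\Omega$. We keep $f_0$
unchanged on $[0,E^2]$, and extend it from there to a smooth function on $\R$
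with $\inf f_0'>0$.

The area of $\{a_0\le E\}$ is $2\pi f_0(E)$ for $0\le E\le E^2$. Applying (T3)
and (T4) to smooth functions approximating $\mathbf 1_{]-\infty,E]}$ from above
and from below, we obtain the Weyl law
\begin{equation}\label{eq:weyl}
\hbar\,\#\{j:\lambda_k^{(j)}\le E\}\longrightarrow f_0(E),\qquad 0<E<E^2 .
\end{equation}

\subsection{Semiclassical factorization}

\begin{lm}\label{lm:loc}
If $T\in\Toep$ is self-adjoint and $\sigma(T)$ vanishes on $\Omega$, then
$TP=\hbar T'P$ for some self-adjoint $T'\in\Toep$.
\end{lm}

\begin{proof}
Let $\psi$ be smooth, equal to $0$ on $]-\infty,E^1]$ and to $1$ on
$[E^2,+\infty[$. The self-adjoint operator $T-\psi(A)T\psi(A)$ has principal
symbol $(1-\psi(a_0)^2)\sigma(T)=0$, so it equals $\hbar T'$ with $T'\in\Toep$.
Finally, $\psi(A)P=0$.
\end{proof}

\begin{prop}\label{prop:factor}
There exist $B\in\Toep$ and a smooth function $f(E,\hbar)$ on $\R^2$, equal to
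$f_0(E)$ when $\hbar=0$ or $E\notin[-1,E^2+1]$, such that
$\Num=f(A,\hbar)-\hbar/2$ satisfies
\begin{equation}\label{eq:factor}
(B^*B-\Num)P=\Oinf,\qquad (BB^*-\Num-\hbar)P=\Oinf .
\end{equation}
\end{prop}

\begin{proof}
Start from $X_0=\Op(x)$, $Y_0=\Op(\xi)$ and $F_0=f_0(A)$. For $n\ge1$, we will
choose functions $u_n,v_n$ on $M$ and $f_n$ on $\R$, and set
\begin{gather*}
X_n=X_{n-1}+\hbar^n\Op(u_n),\qquad Y_n=Y_{n-1}+\hbar^n\Op(v_n),\\
F_n=F_{n-1}+\hbar^nf_n(A).
\end{gather*}
The errors are measured by the self-adjoint Toeplitz operators
\[
R_n=\frac i\hbar[Y_n,X_n]-1,\qquad S_n=\frac12(X_n^2+Y_n^2)-F_n,
\]
and our aim is that, for some self-adjoint $R_n',S_n'\in\Toep$,
\begin{equation}\label{eq:induction}
R_nP=\hbar^{n+1}R_n'P,\qquad S_nP=\hbar^{n+1}S_n'P .
\end{equation}
For $n=0$ this follows from lemma \ref{lm:loc}, since
$\sigma(R_0)=\{\xi,x\}-1$ and $\sigma(S_0)=q-f_0(a_0)$ vanish on $\Omega$.

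Let $n\ge1$, assume \eqref{eq:induction} at rank $n-1$, and put
$r=\sigma(R_{n-1}')$, $s=\sigma(S_{n-1}')$. By (T1)--(T3), the operators
$\hbar^{-n}(R_n-R_{n-1})$ and $\hbar^{-n}(S_n-S_{n-1})$ belong to $\Toep$, and
on $\Omega$ their principal symbols are
\[
\{\xi,u_n\}+\{v_n,x\}=\partial_xu_n+\partial_\xi v_n
\qquad\text{and}\qquad xu_n+\xi v_n-f_n(a_0).
\]
Moreover $R_nP=\hbar^n\bigl(R_{n-1}'+\hbar^{-n}(R_n-R_{n-1})\bigr)P$, and
likewise for $S_n$. By lemma \ref{lm:loc}, it is therefore enough to solve, on
$\Omega$,
\begin{equation}\label{eq:linear}
r+\partial_xu_n+\partial_\xi v_n=0,\qquad s+xu_n+\xi v_n=f_n(a_0).
\end{equation}
Let $u(x,\xi)=-\int_0^xr(t,\xi)\,dt$, use lemma \ref{lm:average} to write
$s+xu=\phi(q)+\partial_\theta w$, and take
\[
u_n=u-\partial_\xi w,\qquad v_n=\partial_xw .
\]
Then $\partial_xu_n+\partial_\xi v_n=-r$ and
$s+xu_n+\xi v_n=s+xu-\partial_\theta w=\phi(q)$. So \eqref{eq:linear} holds for
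any smooth $f_n$ equal to $\phi\circ f_0$ on $[0,E^2]$; we choose one supported
in $[-1,E^2+1]$. This completes the induction.

By Borel's lemma, there are smooth functions $\hat x,\hat\xi$ on $M\times\R$ and
$f$ on $\R^2$ whose Taylor series at $\hbar=0$ are $x+\sum_{n\ge1}\hbar^nu_n$,
$\xi+\sum_{n\ge1}\hbar^nv_n$ and $\sum_{n\ge0}\hbar^nf_n$, with $f=f_0$ for
$E\notin[-1,E^2+1]$. The operators $X=\Op(\hat x(\cdot,\hbar))$,
$Y=\Op(\hat\xi(\cdot,\hbar))$ and $f(A,\hbar)$ differ from $X_n$, $Y_n$ and
$F_n$ by $O(\hbar^{n+1})$. Since \eqref{eq:induction} holds for every $n$,
\[
\bigl(i[Y,X]-\hbar\bigr)P=\Oinf,\qquad
\bigl(\tfrac12(X^2+Y^2)-f(A,\hbar)\bigr)P=\Oinf .
\]
Set $B=(X+iY)/\sqrt2$. Then \eqref{eq:factor} follows from
\[
B^*B=\tfrac12(X^2+Y^2)-\tfrac i2[Y,X],\qquad
BB^*=\tfrac12(X^2+Y^2)+\tfrac i2[Y,X]. \qedhere
\]
\end{proof}

\section{Bohr-Sommerfeld conditions}

\subsection{Statement and proof of the result}

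Uniformly on $\R$, we have $f=f_0+O(\hbar)$ and $\partial_Ef=f_0'+O(\hbar)$.
Hence, for $|\hbar|$ small, $\partial_Ef$ is bounded below by a positive
constant and $f(\cdot,\hbar)$ is an increasing diffeomorphism of $\R$. Its
inverse $g(\cdot,\hbar)$ is Lipschitz uniformly in $\hbar$, and $g$ is smooth in
both variables by the implicit function theorem. Taylor's formula at $\hbar=0$
gives an expansion $g(\cdot,k^{-1})\sim\sum_{\ell\ge0}k^{-\ell}g_\ell$ in the
$\Cinf$ topology. Define
\[
E_k^{(j)}=g\left(k^{-1}\left(j+\tfrac12\right),k^{-1}\right),\qquad j\in\N .
\]

\begin{thm}\label{thm:BS}
There is an integer $k_0$ with the following properties. For each $N\ge1$ there
is $C_N>0$ such that, for all $k\ge k_0$, $j\in\N$ and $E\le E^0$,
\[
\left(\lambda_k^{(j)}\le E\ \text{ or }\ E_k^{(j)}\le E\right)
\ \Longrightarrow\ \left|\lambda_k^{(j)}-E_k^{(j)}\right|\le C_Nk^{-N}.
\]
For $k\ge k_0$, every eigenvalue of $A_k$ in $]-\infty,E^0]$ is simple.
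\end{thm}

\begin{proof}
It suffices to treat $E=E^0$. We take $k$ large; this is required finitely many
times below, and never in a way that depends on $N$. Write
$\lambda_j=\lambda_k^{(j)}$ for $j<\dim\Hil_k$, and let $(e_j)$ be an
orthonormal basis of $\Hil_k$ with $Ae_j=\lambda_je_j$. Then
$\Num e_j=\mu_je_j$, where
\begin{equation}\label{eq:mu}
\mu_j=f(\lambda_j,\hbar)-\hbar/2=f_0(\lambda_j)+O(\hbar)
\end{equation}
is non-decreasing in $j$.

\medskip\noindent\emph{Step 1: choice of a threshold.}
Fix $\tau$ with $f_0(E^0)<\tau<f_0(E^1)$. The points within distance $\hbar^3$
of some $\mu_j$ form a set of measure $O(\hbar^2)$, so we can pick
$\tau_k\in[\tau,\tau+\hbar]$ with $|\tau_k-\mu_j|\ge\hbar^3$ for all $j$. Let
$Q$ and $Q'$ be the orthogonal projectors onto
\[
V=\operatorname{span}\{e_j:\mu_j\le\tau_k\},\qquad
V'=\operatorname{span}\{e_j:\mu_j+\hbar\le\tau_k\}\subset V,
\]
and set $p=\dim V$ and $d=\dim V-\dim V'\ge0$. By \eqref{eq:mu} and
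\eqref{eq:weyl},
\begin{equation}\label{eq:p}
\hbar p\longrightarrow\tau .
\end{equation}
By \eqref{eq:mu} again, there is $\eta>0$, independent of $k$, such that
$\lambda_j\le E^1-\eta$ for all $j<p$. In particular, $V$ is contained in the
range of $P$.

\medskip\noindent\emph{Step 2: $B$ is almost block diagonal.}
We claim that
\begin{equation}\label{eq:block}
Q'B-BQ=\Oinf .
\end{equation}
As $\dim\Hil_k=O(\hbar^{-1})$, it is enough to bound the entries of this matrix
uniformly. Let $b_{\ell j}=\langle Be_j,e_\ell\rangle$. The entry $(\ell,j)$ of
$Q'B-BQ$ equals $\pm b_{\ell j}$ if exactly one of the numbers $\mu_\ell+\hbar$
and $\mu_j$ is at most $\tau_k$, and vanishes otherwise. In the first case,
\[
|\mu_\ell+\hbar-\mu_j|\ge|\tau_k-\mu_j|\ge\hbar^3
\qquad\text{and}\qquad \min(\lambda_\ell,\lambda_j)\le E^1-\eta .
\]
If both $\lambda_\ell$ and $\lambda_j$ are at most $E^1$, we apply
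\eqref{eq:factor} to the two sides of the identity
\[
\langle Be_j,BB^*e_\ell\rangle=\langle B^*Be_j,B^*e_\ell\rangle .
\]
This gives $(\mu_\ell+\hbar)b_{\ell j}=\mu_jb_{\ell j}+\Oinf$, hence
$b_{\ell j}=\Oinf$. If not, then $|\lambda_\ell-\lambda_j|\ge\eta$. The $n$-fold
commutator $[A,[A,\ldots[A,B]\ldots]]$ has entries
$(\lambda_\ell-\lambda_j)^nb_{\ell j}$ and is $O(\hbar^n)$ by (T2), so again
$b_{\ell j}=\Oinf$. This proves \eqref{eq:block}.

\medskip\noindent\emph{Step 3: singular values.}
Let $C=Q'B|_V:V\to V'$. By \eqref{eq:block} and \eqref{eq:factor},
\begin{align*}
C^*C&=QB^*Q'B|_V=QB^*B|_V+\Oinf=\Num|_V+\Oinf,\\
CC^*&=Q'BQB^*|_{V'}=Q'BB^*|_{V'}+\Oinf=(\Num+\hbar)|_{V'}+\Oinf .
\end{align*}
The ordered eigenvalues of $C^*C$ consist of $d$ zeros followed by those of
$CC^*$. Furthermore, the ordered eigenvalues of two Hermitian matrices differ by
at most the norm of their difference. Therefore
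\begin{equation}\label{eq:shift}
\begin{aligned}
\mu_j&=\Oinf &&\text{for } 0\le j<d,\\
\mu_{j+d}&=\mu_j+\hbar+\Oinf &&\text{for } 0\le j<p-d .
\end{aligned}
\end{equation}
Since $p>0$, the second line rules out $d=0$ for large $k$. Iterating it at most
$p=O(\hbar^{-1})$ times, we find
\[
\mu_j=\hbar\lfloor j/d\rfloor+\Oinf,\qquad 0\le j<p .
\]
Now $d\ge1$ means that $e_{p-1}\notin V'$. Together with \eqref{eq:p}, this
gives
\[
\tau-\hbar<\mu_{p-1}\le\frac{\hbar p}{d}+\Oinf=\frac{\tau}{d}+o(1).
\]
As $\tau>0$, we conclude that $d=1$ for large $k$. Thus
$f(\lambda_j,\hbar)=\hbar(j+\frac12)+\Oinf$ for $j<p$, and applying the
Lipschitz function $g(\cdot,\hbar)$ yields
\[
\lambda_k^{(j)}=E_k^{(j)}+\Oinf,\qquad 0\le j<p .
\]

These indices include all those in the statement. Indeed, if
$\lambda_k^{(j)}\le E^0$, then $\mu_j\le f_0(E^0)+O(\hbar)<\tau$, so $j<p$. If
$E_k^{(j)}\le E^0$, then $\hbar j\le f_0(E^0)+O(\hbar)<\hbar p$ by
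\eqref{eq:p}. Finally, \eqref{eq:shift} with $d=1$ shows that
$\mu_0<\ldots<\mu_{p-1}\le\tau_k$ for large $k$, while the other $\mu_j$ exceed
$\tau_k$. So $\lambda_0,\ldots,\lambda_{p-1}$ are simple.
\end{proof}

\begin{rmk}
One may take for $E^0$ any positive number below the smallest positive critical
value $E^c$ of $a_0$, because one may take $\varepsilon=E^c$. To see this, use a
partition of unity to choose a vector field $Z$ on $\{a_0<E^c\}$ with
$Za_0=2a_0$, equal to $x\partial_x+\xi\partial_\xi$ in a Morse chart near $m_0$.
Then extend the chart by requiring that it conjugate the flow of $Z$ to the
dilations of $\R^2$.
\end{rmk}

\subsection{The principal and subprincipal terms}

The points $\hbar(j+\frac12)$ become dense in $[0,+\infty[$ as $\hbar\to0$. So
theorem \ref{thm:BS} determines $g_0,g_1,\ldots$ successively on $[0,f_0(E^0)]$,
and our coefficients agree with those of \cite{LF} on the common range of
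validity. To compute the first two, we follow the trace argument of Colin de
Verdi\`ere \cite{CdV05}, adapted to Toeplitz operators in
\cite[section 2.4]{ChaHalf}. Here, and only here, we need the second term of the
trace \cite[sections 2.2 and 2.3]{ChaHalf}: for $\chi\in\Cinf(\R)$,
\begin{equation}\label{eq:trace}
\hbar\Tr\chi(A)=\frac1{2\pi}\int_M\bigl(\chi(a_0)+\hbar\chi'(a_0)a_1\bigr)
(\omega+\hbar\omega_1)+O(\hbar^2).
\end{equation}

\begin{prop}\label{prop:f0f1}
The actions \eqref{eq:actions} satisfy $2\pi f_0=c_0$ and $2\pi f_1=c_1$ on
$]0,E^0[$.
\end{prop}

\begin{proof}
Let $\chi$ be smooth with compact support in $]-\infty,E^0[$. We apply theorem
\ref{thm:BS} and the midpoint rule, then substitute $t=f(E,\hbar)$ and integrate
by parts:
\begin{align*}
\hbar\Tr\chi(A)&=\int_0^{\infty}\chi(g(t,\hbar))\,dt+O(\hbar^2)\\
&=-\int_{g(0,\hbar)}^{\infty}\chi'(E)f(E,\hbar)\,dE+O(\hbar^2).
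\end{align*}
The lower limit can be replaced by $0$, since $g(0,\hbar)=O(\hbar)$ and
$f=O(\hbar)$ between these two points. On the other hand, insert
$\chi(a_0)=-\int_{a_0}^\infty\chi'(E)\,dE$ into \eqref{eq:trace}, and use that
the area element is $dE\,dt$ in terms of energy and time. This gives
\[
\hbar\Tr\chi(A)=-\frac1{2\pi}\int_0^\infty\chi'(E)
\bigl(c_0(E)+\hbar c_1(E)\bigr)\,dE+O(\hbar^2).
\]
Hence $\int_0^\infty\chi'\,(2\pi f_n-c_n)\,dE=0$ for $n=0,1$. Every test
function on $]0,E^0[$ is the restriction of such a $\chi'$, and the result
follows.
\end{proof}

The period of $\Gamma_E$ is $c_0'(E)$, so letting $E\to0$ gives
$f_1(0)=-a_1(m_0)f_0'(0)$, that is $g_1(0)=a_1(m_0)$. For fixed $j$, we thus
recover the expansion of \cite[section 6.3]{LF}:
\[
\lambda_k^{(j)}=k^{-1}\left(a_1(m_0)
+\frac{2\pi}{c_0'(0)}\left(j+\frac12\right)\right)+O(k^{-2}).
\]

\section{An example on the sphere}

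Take $M=\C P^1$ with $\omega=i(1+|z|^2)^{-2}dz\wedge d\bar z$,
$L=\mathcal O(1)$ and $K$ trivial, so that $\omega_1=\omega$. Let $A=\Op(a_0)$
with $a_0=|z|^2/(1+|z|^2)$. The monomials $1,z,\ldots,z^k$ form an eigenbasis,
and a Beta integral gives $\lambda_k^{(j)}=(j+1)/(k+2)$. So the condition
$f(\lambda_k^{(j)},\hbar)=\hbar(j+\frac12)$ holds exactly with
\[
f(E,\hbar)=E+\hbar\left(2E-\tfrac12\right).
\]
Here $a_1=\frac12\Delta a_0=\frac12-a_0$, and the orbits $\Gamma_E$ have period
$2\pi$. Thus $c_0(E)=2\pi E$ and $c_1(E)=2\pi E-2\pi(\frac12-E)$, in agreement
with proposition \ref{prop:f0f1}.

\end{document}
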